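\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Power convexity for the complex Monge-Amp\`ere equation]{A short proof of power convexity for the complex Monge-Amp\`ere equation in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhang and Zhou proved that if $u$ solves $\det(u_{i\bar j})=1$ with zero boundary values on a bounded, smooth, strictly convex domain in $\C^2$, then $-\sqrt{-u}$ has positive definite real Hessian. We give a short elementary proof. Convexity follows, on every bounded convex domain, from a two-point maximum principle with complex linear variations. Strict convexity follows by applying the same result to a pluriharmonic perturbation of $u$. The proof needs no constant rank theorem, continuity method or a priori estimate, and the equation is never differentiated.
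\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

A classical theorem of Makar-Limanov \cite{ML} says that the torsion function of a bounded convex planar domain has a concave square root. This note concerns the analogous statement for the problem
\begin{equation}\label{CMA}
\begin{cases}
\det(u_{i\bar j})=1 & \text{in } \Omega\subset\C^2,\\
u=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
Solutions are always understood to be plurisubharmonic. As usual in this subject, a smooth convex domain is called \emph{strictly convex} if the principal curvatures of its boundary are positive. On a bounded domain of this kind, \eqref{CMA} has a unique solution $u\in C^\infty(\bar\Omega)$, by Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}. We give a new proof of the following theorem.

\begin{theorem}[Zhang and Zhou \cite{ZZ}]\label{main}
Let $u\in C^\infty(\bar\Omega)$ solve \eqref{CMA} on a bounded, smooth, strictly convex domain $\Omega\subset\C^2$. Then $v=-\sqrt{-u/2}$ is strictly convex: its real Hessian $\nabla^2v$ is positive definite at every point of $\Omega$.
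\end{theorem}

We deduce it from a non-strict version, which requires neither smoothness nor curvature of the boundary.

\begin{theorem}\label{weak}
Let $\Omega\subset\C^2$ be a bounded convex domain, and let $u\in C^2(\Omega)\cap C(\bar\Omega)$ solve \eqref{CMA}. Then $\sqrt{-u}$ is concave on $\bar\Omega$.
\end{theorem}

\subsection{Previous works}

There are two main approaches to results of this type. The first compares values of the solution at different points. It includes the concavity maximum principle of Korevaar \cite{Kor}, refined by Kennington \cite{Ken}, and the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}, which Salani \cite{Sal} applied to Hessian equations. By itself this approach gives only a semidefinite Hessian. The second approach, due to Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}, gives a definite Hessian by combining a constant rank theorem with a deformation of the domain. Bian and Guan \cite{BG} proved a general constant rank theorem under an inverse convexity condition on the equation.

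The proof of Theorem \ref{main} in \cite{ZZ} takes the second approach, with a long computation for each of the two possible degenerate ranks. Chen, Hu and Sheng \cite{CHS} gave another proof. They differentiate the equation twice in complex coordinates and derive a differential inequality for the least eigenvalue of an auxiliary matrix.

The closest work on the algebraic side is that of Chen, Li and Ma \cite{CLM}. Following the real case in Li, Ma and Salani \cite{LMS}, they used hyperbolic polynomials to prove inverse convexity for the complex $\sigma_2$ operator with a rank one gradient term, and applied it to the first eigenfunction. Li and Xu \cite{LX} combined this with a rescaling of the inverse Hessian to treat $\sigma_2(u_{i\bar j})=e^{2u}$. Since $\sigma_2=\det$ in $\C^2$, these ideas also apply to \eqref{CMA}. In both \cite{CLM} and \cite{LX}, strict convexity then comes from the Bian-Guan theorem, a boundary estimate and a deformation from the ball.

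\subsection{Strategy of the proof}

Put $s=\sqrt{-u}$. We use Korevaar's two-point function, and at a maximum we move the two points by inverse Hessians, an idea from \cite{ALL}. Here we take inverses of the \emph{complex} Hessians of $s$. These exist because $u$ is plurisubharmonic, so no degenerate case arises. In terms of them the equation becomes the $2\times2$ identity \eqref{key}, and Minkowski's determinant inequality replaces the inverse convexity theorem of \cite{CLM}. A point on the boundary is simply kept fixed, so no boundary estimate is needed.

For strictness, we use that $u+\varepsilon h$ satisfies the same equation when $h$ is pluriharmonic. If $\nabla^2s$ had a null direction, an explicit quadratic $h$ would make $\sqrt{-u-\varepsilon h}$ non-concave, against Theorem \ref{weak}. A related device appears in Wu \cite{Wu}, where a convexity argument is repeated after a M\"obius transformation, in combination with the constant rank theorem.

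Section \ref{S2} rewrites the equation, Section \ref{S3} proves Theorem \ref{weak}, and Section \ref{S4} proves Theorem \ref{main}. Besides calculus and linear algebra, the proofs use only Hopf's boundary point lemma for the Laplacian.

\section{Notation and Preliminaries}\label{S2}

\subsection{Notation}

Points of $\C^2$ are column vectors, and ${}^*$ denotes the conjugate transpose. We write $\nabla$ for the real gradient and $\partial_\xi$ for the real directional derivative along $\xi\in\C^2=\mathbb{R}^4$. For a real $C^2$ function $f$, put $f_j=\partial f/\partial z_j$, $f_{\bar j}=\partial f/\partial\bar z_j$, and let $\LL f$ be the Hermitian matrix with $(i,j)$ entry $f_{\bar ij}$. Thus $\det\LL f=\det(f_{i\bar j})$ and
\[
\zeta^*\LL f(x)\,\zeta=\tfrac14\big(\partial_\zeta^2f+\partial_{\sqrt{-1}\zeta}^2f\big)(x).
\]
In particular $\LL f\le0$ at a local maximum. For a complex matrix $A$, the chain rule reads
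\begin{equation}\label{chain}
\LL g(0)=A^*\LL f(x)A,\qquad\text{where } g(\zeta)=f(x+A\zeta).
\end{equation}

For a $2\times2$ matrix $Y$, let $\adj Y=(\tr Y)I-Y$ be its adjugate. Then $\adj\adj Y=Y$, the matrices $Y$ and $\adj Y$ have the same eigenvalues, and
\begin{equation}\label{polar}
\det(X+Y)=\det X+\tr(X\adj Y)+\det Y.
\end{equation}
If $X,Y\ge0$ are Hermitian, then $X\adj Y$ has nonnegative eigenvalues, so its trace is at least $2\sqrt{\det X\det Y}$. This gives Minkowski's inequality
\begin{equation}\label{mink}
\sqrt{\det(X+Y)}\ge\sqrt{\det X}+\sqrt{\det Y}.
\end{equation}

\subsection{The transformed equation}

Let $u$ be as in Theorem \ref{weak}. Then $\LL u>0$, so $\Delta u>0$ and $u$ has no interior maximum. Hence $u<0$ in $\Omega$, and $s=\sqrt{-u}$ is positive and $C^2$ there. Define
\[
P=2\,(s_{\bar i}s_j)_{i,j},\qquad Q=\adj P.
\]
Both matrices are positive semidefinite, have determinant zero, and depend only on $\nabla s$.

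\begin{lemma}\label{equation}
In $\Omega$ the matrix $-2\LL s$ is positive definite, and its inverse $N$ satisfies
\begin{equation}\label{key}
\det(N+sQ)=s^2.
\end{equation}
\end{lemma}

\begin{proof}
From $u=-s^2$ we get $-2s\LL s=\LL u+P>0$. So $N$ exists, $N>0$, and $N\LL u=sI-NP$. Taking determinants and using $\det\LL u=1$ and $\det P=0$, we find
\[
\det N=s^2-s\tr(NP).
\]
By \eqref{polar}, $\det(N+sQ)=\det N+s\tr(NP)=s^2$.
\end{proof}

\section{Convexity: a two-point maximum principle}\label{S3}

\begin{proof}[Proof of Theorem \ref{weak}]
Since $s$ is continuous, it is enough to show that
\[
\Psi(x,y)=s(x)+s(y)-2s\Big(\frac{x+y}{2}\Big)\le0\quad\text{on }\bar\Omega\times\bar\Omega.
\]
Suppose that $\Psi$ has a positive maximum at $(a,b)$, and put $m=(a+b)/2$. As $s(a)+s(b)>0$, at least one of $a,b$ lies in $\Omega$. Hence $m\in\Omega$ by convexity.

\emph{First derivatives.} For $x\in\bar\Omega$, let $N_x=N(x)$ if $x\in\Omega$, and let $N_x=0$ if $x\in\partial\Omega$. Write $Q_0=Q(m)$. We have
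\begin{equation}\label{three}
\det\big(N_x+s(x)Q_0\big)=s(x)^2\qquad\text{for } x=a,b,m.
\end{equation}
Indeed, if $a\in\Omega$, then differentiating $\Psi$ in its first variable gives $\nabla s(a)=\nabla s(m)$. So $Q(a)=Q_0$, and \eqref{key} applies. If $a\in\partial\Omega$, both sides of \eqref{three} vanish. The same holds for $b$, and for $m$ the identity is \eqref{key} itself.

\emph{Second derivatives.} Put $C=(N_a+N_b)/2$, which is positive definite. The function
\[
g(\zeta)=\Psi(a+N_a\zeta,\,b+N_b\zeta)=s(a+N_a\zeta)+s(b+N_b\zeta)-2s(m+C\zeta)
\]
is defined and $C^2$ near $0\in\C^2$, because a boundary point does not move. It has a maximum at $0$. By \eqref{chain} and $\LL s=-\frac12N^{-1}$,
\[
0\ge\LL g(0)=-\tfrac12N_a-\tfrac12N_b+CN_m^{-1}C=C\big(N_m^{-1}-C^{-1}\big)C.
\]
Inversion reverses the order of positive definite matrices, so $C\le N_m$. That is,
\begin{equation}\label{order}
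N_a+N_b\le2N_m.
\end{equation}

\emph{Conclusion.} Let $\theta=(s(a)+s(b))/s(m)$. Since $\Psi(a,b)>0$, we have $\theta>2$. By \eqref{order}, the matrix $Z=\theta N_m-N_a-N_b$ is positive definite, and
\[
\theta\big(N_m+s(m)Q_0\big)=\big(N_a+s(a)Q_0\big)+\big(N_b+s(b)Q_0\big)+Z.
\]
Apply $\sqrt{\det}$ to both sides. By \eqref{three} and \eqref{mink},
\[
s(a)+s(b)=\theta s(m)\ge s(a)+s(b)+\sqrt{\det Z},
\]
which is impossible.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

Now let $\Omega$ and $u$ be as in Theorem \ref{main}. Since $\Delta u>0$ and $u<0$ in $\Omega$, Hopf's lemma \cite[Lemma 3.4]{GT} shows that the outer normal derivative of $u$ is positive on $\partial\Omega$. So $u$ is a defining function for $\Omega$, and strict convexity of $\Omega$ means that
\begin{equation}\label{curv}
\partial_\xi^2u(y)>0\qquad\text{whenever } y\in\partial\Omega,\ |\xi|=1,\ \partial_\xi u(y)=0.
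\end{equation}
We first record the standard fact that such a domain stays convex under small perturbations.

\begin{lemma}\label{stable}
Let $h\in C^2(\bar\Omega)$. Then $\Omega_\varepsilon=\{x\in\Omega: u(x)+\varepsilon h(x)<0\}$ is convex for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
If $\Omega_\varepsilon$ is not convex, there is a segment in $\Omega$ on which $u+\varepsilon h$ has a nonnegative maximum at an interior point $y_\varepsilon$. If $\xi_\varepsilon$ is its unit direction, then at $y_\varepsilon$
\[
u+\varepsilon h\ge0,\qquad \partial_{\xi_\varepsilon}(u+\varepsilon h)=0,\qquad \partial_{\xi_\varepsilon}^2(u+\varepsilon h)\le0.
\]
Suppose this happens along a sequence $\varepsilon\to0$. A limit point $(y,\xi)$ of $(y_\varepsilon,\xi_\varepsilon)$ satisfies $u(y)\ge0$, $\partial_\xi u(y)=0$ and $\partial_\xi^2u(y)\le0$. The first inequality forces $y\in\partial\Omega$, contrary to \eqref{curv}.
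\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $v=-s/\sqrt2$, and $s$ is concave by Theorem \ref{weak}. It remains to rule out that $\partial_\xi^2s(x_0)=0$ for some $x_0\in\Omega$ and some unit vector $\xi$. Suppose that this occurs.

Let $\ell(x)=s(x_0)+\nabla s(x_0)\cdot(x-x_0)$. By concavity, $\ell\ge s$ on $\bar\Omega$. Moreover $\ell>0$ on $\bar\Omega$. Indeed, a zero $y$ of $\ell$ in $\bar\Omega$ would lie on $\partial\Omega$, and $0\le-u(x)\le\ell(x)^2=O(|x-y|^2)$ would contradict Hopf's lemma at $y$. We can therefore fix $\eta>0$ so small that the pluriharmonic polynomial
\[
h(x)=\ell(x)-\eta\operatorname{Re}\big[(\xi^*(x-x_0))^2\big]
\]
is positive on $\bar\Omega$.

For small $\varepsilon>0$, the open set $\Omega_\varepsilon$ contains $x_0$ and is convex by Lemma \ref{stable}. Its closure lies in $\Omega$, since $u+\varepsilon h>0$ on $\partial\Omega$. Hence $u+\varepsilon h=0$ on $\partial\Omega_\varepsilon$. As $\LL h=0$, the function $u+\varepsilon h$ solves \eqref{CMA} on $\Omega_\varepsilon$. Theorem \ref{weak} now gives
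\[
\varphi(\varepsilon):=\partial_\xi^2\big(\sqrt{s^2-\varepsilon h}\,\big)(x_0)\le0\qquad\text{for all small }\varepsilon>0.
\]
The function $\varphi$ is smooth near $0$, and $\varphi(0)=0$ by assumption. Therefore
\begin{equation}\label{deriv}
0\ge\varphi'(0)=-\tfrac12\,\partial_\xi^2(h/s)(x_0).
\end{equation}
On the other hand, at $x=x_0+t\xi$ with $t$ real, we have $s=\ell+o(t^2)$ and $h=\ell-\eta t^2$, so that
\[
\frac hs=1-\frac{\eta}{s(x_0)}\,t^2+o(t^2).
\]
Thus $\varphi'(0)=\eta/s(x_0)>0$, contradicting \eqref{deriv}.
\end{proof}

\begin{remark}
Strict convexity of a domain or a function is sometimes taken to mean only that the boundary or the graph contains no segment. With both terms read in this way, Theorem \ref{main} follows directly from Theorem \ref{weak}. A smooth solution of \eqref{CMA} is real analytic in $\Omega$ by \cite{Mor}. If $s$ were affine on a segment, it would be affine on the whole chord of $\Omega$ containing that segment. It would then vanish on the chord, since it vanishes at both ends, whereas $s>0$ in $\Omega$.
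\end{remark}

\begin{remark}
The dimension is essential to \eqref{key}. In $\C^n$, the computation of Lemma \ref{equation} gives $\det H+\tr(HP)=1$ for $H=N/s$, and Section \ref{S3} rests on the convexity of the set $\{H>0:\det H+\tr(HP)\ge1\}$. For $n=3$, $P=\operatorname{diag}(1,0,0)$ and $H=\operatorname{diag}(r,t,t)$, the inequality reads $r\ge1/(1+t^2)$, which does not define a convex set. A similar obstruction is noted in \cite{CHS}. We make no claim about $n\ge3$.
\end{remark}

\end{document}
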